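\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\im}{\operatorname{im}}
\newcommand{\Sq}{\operatorname{Sq}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[The mod $2$ cohomology of some oriented Grassmannians]{A short computation of the mod $2$ cohomology algebra of some oriented Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Jovanovi\'c and Prvulovi\'c computed the mod $2$ cohomology algebra of the Grassmannian $\widetilde G_{n,3}$ of oriented $3$-planes in $\mathbb R^n$ for $n=2^t-3$, $2^t-2$ and $2^t-1$ ($t\ge3$), leaving one coefficient undetermined in the last case. We give a short proof of their theorem, using only Borel's presentation, the Gysin sequence and standard properties of characteristic classes. The proof also shows that the undetermined coefficient is zero.
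\end{abstract}

\maketitle

\section{Introduction and statement of the main result}
\label{intro}

Write $G_{n,k}$ for the manifold of $k$-planes in $\mathbb R^n$, and $\widetilde G_{n,k}$ for its double cover, whose points are oriented $k$-planes. Borel \cite{Borel} showed that the Stiefel--Whitney classes of the canonical bundle generate $H^*(G_{n,k};\mathbb Z_2)$, and he found the relations among them. On the double cover these classes generate only a proper subalgebra. To describe $H^*(\widetilde G_{n,k};\mathbb Z_2)$ one therefore has to find further generators and compute their products.

Korba\v s and Rusin \cite{KR} did this for $k=2$. For $k=3$ and $2^t-3\le n\le2^t$, Basu and Chakraborty \cite{BC} proved that one further generator suffices, but did not determine its square. The square was computed by Colovi\'c and Prvulovi\'c \cite{CP} for $n=2^t$, and by Jovanovi\'c and Prvulovi\'c \cite{JP} for the other three values of $n$, apart from one coefficient when $n=2^t-1$. That coefficient is still recorded as open in \cite{CJP}. The range $2^{t-1}<n\le2^t-4$ was treated by Matszangosz and Wendt \cite{MW1}.

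Let $g_r\in\mathbb Z_2[w_2,w_3]$ be the part of degree $r$ of the power series $(1+w_2+w_3)^{-1}$, where $|w_i|=i$. We prove the following.

\begin{theorem}\label{mainthm}
Let $t\ge3$, and give the variable $a$ degree $2^t-4$. There are isomorphisms of graded algebras
\begin{itemize}
\item[(a)] $\displaystyle H^*(\widetilde G_{2^t-1,3};\mathbb Z_2)\cong\frac{\mathbb Z_2[w_2,w_3,a]}{(g_{2^t-2},\,g_{2^t-1},\,a^2-g_{2^t-4}a)}$;
\item[(b)] $\displaystyle H^*(\widetilde G_{2^t-2,3};\mathbb Z_2)\cong\frac{\mathbb Z_2[w_2,w_3]}{(g_{2^t-4},\,g_{2^t-2})}\otimes\Lambda(a)$;
\item[(c)] $\displaystyle H^*(\widetilde G_{2^t-3,3};\mathbb Z_2)\cong\frac{\mathbb Z_2[w_2,w_3]}{(g_{2^t-5},\,g_{2^t-4})}\otimes\Lambda(a)$.
\end{itemize}
\end{theorem}

In \cite[Theorem 1.1]{JP} the last relation in (a) reads $a^2-g_{2^t-4}a-\gamma w_2^{2^t-4}$, for an unknown $\gamma\in\mathbb Z_2$. Theorem \ref{mainthm} is that theorem with $\gamma=0$.

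The proof in \cite{JP} starts from the structure theorem of \cite{BC}. It then uses Fukaya's Gr\"obner basis \cite{Fukaya}, the algebras computed in \cite{CP} and \cite{KR}, and four calculations of kernels of restriction maps. None of these is needed here. Instead we use two observations. First, every cohomology class on a double cover satisfies a monic quadratic equation over the base, and the linear coefficient can be read off from the Gysin sequence. This produces the term $g_{2^t-4}a$. Second, for $n=2^t-1$ the extra generator is the mod $2$ reduction of half the difference of an Euler class and a Pontryagin class. These two classes have the same square rationally, and this forces the constant term to vanish.

Several ingredients have appeared before. The quadratic equation is classical; its constant term is the norm of Evens \cite{Evens}. We derive it from the compatibility of the Gysin sequence with Steenrod squares, which we prove as in \cite[Section 2]{MW2}. The identity $g_{2^t-3}=0$ is known from \cite{Fukaya,Korbas}. The module structure in Proposition \ref{basis} is due to \cite{BC}, and our proof of it is an elementary case of the Koszul homology method and the dimension count of \cite{MW1}. For $t=3$, the integral class used below is familiar from the study of associative $3$-planes in $\mathbb R^7$ (see \cite{SZ}). Deducing (b) and (c) from (a) by restriction is the strategy of \cite{JP}.

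Section \ref{preliminaries} establishes the quadratic equation and the module structure. Part (a) of the theorem is proved in Section \ref{2t-1}, and parts (b) and (c) in Section \ref{2t-2}.

\section{Preliminaries on the cohomology of Grassmann manifolds}
\label{preliminaries}

Cohomology has coefficients in $\mathbb Z_2$ unless others are shown. We fix $t\ge3$ and put
\[d=2^t-4.\]

Let $R=\mathbb Z_2[w_1,w_2,w_3]$, and let $\overline w_r\in R$ be the part of degree $r$ of the series $\overline w=(1+w_1+w_2+w_3)^{-1}$. Thus $g_r$ is the reduction of $\overline w_r$ modulo $w_1$. Borel's theorem \cite{Borel} states that
\begin{equation}\label{borel}
H^*(G_{n,3})=R/(\overline w_{n-2},\overline w_{n-1},\overline w_n),
\end{equation}
where $w_i$ stands for the $i$th Stiefel--Whitney class of the canonical bundle. We use the same symbol for an element of $R$ and its class in $H^*(G_{n,3})$.

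The double cover $\pi:\widetilde G_{n,3}\to G_{n,3}$ is the sphere bundle of the determinant $L$ of the canonical bundle, and $w_1(L)=w_1$. Its Gysin sequence is
\[\cdots\xrightarrow{\,w_1\,}H^r(G_{n,3})\xrightarrow{\,\pi^*\,}H^r(\widetilde G_{n,3})\xrightarrow{\,\varphi\,}H^r(G_{n,3})\xrightarrow{\,w_1\,}H^{r+1}(G_{n,3})\longrightarrow\cdots.\]
Here $\varphi$ is defined by $\delta x=\varphi(x)U$, where $U$ is the Thom class of $L$ and $\delta$ is the coboundary map of the pair formed by the disc and sphere bundles of $L$. The map $\varphi$ is natural, and $\varphi(x\,\pi^*y)=\varphi(x)\,y$. By exactness and (\ref{borel}),
\begin{equation}\label{Cn}
C_n:=\im\pi^*\cong H^*(G_{n,3})/(w_1)\cong\mathbb Z_2[w_2,w_3]/(g_{n-2},g_{n-1},g_n).
\end{equation}
For $f\in\mathbb Z_2[w_2,w_3]$ we write $\widetilde f=\pi^*f\in C_n$.

\begin{lemma}\label{quadratic}
If $x\in H^r(\widetilde G_{n,3})$, then $x^2+x\,\pi^*\varphi(x)\in C_n$.
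\end{lemma}
\begin{proof}
The total Steenrod square commutes with $\delta$, and $\Sq U=(1+w_1)U$. Hence $\varphi(\Sq x)=(1+w_1)\Sq\varphi(x)$. Since $w_1$ annihilates the image of $\varphi$, the left-hand side equals $(1+w_1)\varphi(\Sq x)$. Cancelling the unit $1+w_1$ and taking the parts of degree $2r$ gives $\varphi(x^2)=\varphi(x)^2$. Therefore
\[\varphi\big(x^2+x\,\pi^*\varphi(x)\big)=\varphi(x)^2+\varphi(x)^2=0,\]
and $\ker\varphi=C_n$.
\end{proof}

The next lemma contains everything we need to know about the polynomials $\overline w_r$.

\begin{lemma}\label{polynomials}
There is a polynomial $D\in R$ of degree $d$ with $\overline w_{d+1}=w_1D$. In particular, $g_{d+1}=0$. Moreover, $g_d=g_{d/2}^2$ and $D\equiv g_d\pmod{w_1}$.
\end{lemma}
\begin{proof}
Comparing homogeneous parts in $\overline w=(1+w_1+w_2+w_3)\,\overline w^{\,2}$ gives
\[\overline w_{2r+1}=w_1\overline w_r^2+w_3\overline w_{r-1}^2,\qquad \overline w_{2r}=\overline w_r^2+w_2\overline w_{r-1}^2.\]
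Since $\overline w_1=w_1$, the first identity shows by induction that $w_1$ divides $\overline w_{2^j-3}$ for all $j\ge2$. Now take $r=d/2$. Then $r-1=2^{t-1}-3$, so $w_1^2$ divides $\overline w_{r-1}^2$. The two identities show that $D=\overline w_{d+1}/w_1$ and $\overline w_d$ are both congruent to $\overline w_{d/2}^2$ modulo $w_1$.
\end{proof}

\begin{proposition}\label{basis}
Let $n\in\{2^t-3,2^t-2,2^t-1\}$. The kernel of multiplication by $w_1$ on $H^*(G_{n,3})$ is a free $H^*(G_{n,3})/(w_1)$-module with generator $D$. Consequently, if $x\in H^d(\widetilde G_{n,3})$ satisfies $\varphi(x)=D$, then $\{1,x\}$ is a basis of $H^*(\widetilde G_{n,3})$ over $C_n$.
\end{proposition}
\begin{proof}
For these $n$, one of the three relations in (\ref{borel}) is $\overline w_{d+1}=w_1D$, so $D\in\ker w_1$. Call the other two relations $f_1$ and $f_2$, and denote reduction modulo $w_1$ by a prime. The algebra $C_n\cong\mathbb Z_2[w_2,w_3]/(f_1',f_2')$ is nonzero and finite-dimensional, while a nonzero quotient of $\mathbb Z_2[w_2,w_3]$ by a principal ideal is infinite-dimensional. So $f_1'$ and $f_2'$ are nonzero and coprime.

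Suppose that $f\in R$ represents a class in $\ker w_1$, say
\[w_1f=w_1Du+f_1u_1+f_2u_2\quad\text{in }R.\]
Then $f_1'u_1'=f_2'u_2'$. By coprimality, $u_1=f_2v+w_1v_1$ and $u_2=f_1v+w_1v_2$ for some $v,v_1,v_2\in R$. Substituting and cancelling $w_1$, we get $f=Du+f_1v_1+f_2v_2$. Thus multiplication by $D$ maps $H^*(G_{n,3})/(w_1)$ onto $\ker w_1$. This map is bijective, because the cokernel and the kernel of an endomorphism of a finite-dimensional vector space have the same dimension.

The last assertion follows from the exact sequence of $C_n$-modules
\[0\longrightarrow C_n\longrightarrow H^*(\widetilde G_{n,3})\xrightarrow{\,\varphi\,}\ker w_1\longrightarrow0.\qedhere\]
\end{proof}

\section{The case $n=2^t-1$}
\label{2t-1}

In this section $n=2^t-1=d+3$ and $M=\widetilde G_{n,3}$. This is a closed connected orientable manifold of dimension $3d$, so $H^{3d}(M;\mathbb Z)\cong\mathbb Z$. Let $\eta$ be the canonical oriented $3$-plane bundle over $M$, and let $\xi$ be its orthogonal complement. The bundle $\xi$ is oriented, its rank $d$ is divisible by $4$, and $w_r(\xi)=\widetilde g_r$. Consider its Euler class and its middle Pontryagin class,
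\[e=e(\xi),\qquad q=p_{d/4}(\xi),\]
both of which lie in $H^d(M;\mathbb Z)$.

We use the following standard facts \cite[\S\S9, 11, 15]{MS}. Modulo $2$, the Euler class is the top Stiefel--Whitney class and $p_j$ is $w_{2j}^2$. Pontryagin classes are stable, and rationally they satisfy the Whitney product formula. An oriented bundle of rank $2j$ has $p_j=e^2$. The Euler class of the tangent bundle of an even-dimensional sphere is twice a generator.

The reductions of $e$ and $q$ modulo $2$ are $\widetilde g_d$ and $\widetilde g_{d/2}^{\,2}$, and these agree by Lemma \ref{polynomials}. Hence we can choose $A\in H^d(M;\mathbb Z)$ with
\begin{equation}\label{A}
2A=e-q.
\end{equation}
Let $\widetilde a\in H^d(M)$ be the reduction of $A$ modulo $2$.

\begin{proposition}\label{generator}
We have $\varphi(\widetilde a)=D$.
\end{proposition}
\begin{proof}
Write $\mathbb R^n=\mathbb R^{d+1}\oplus\mathbb R^2$, and fix a basis $u_1,u_2$ of $\mathbb R^2$. Let $s:S^d\to M$ send a unit vector $v\in\mathbb R^{d+1}$ to the $3$-plane with oriented basis $(v,u_1,u_2)$. Then $s^*\eta$ is trivial, and $s^*\xi$ is the tangent bundle of $S^d$, which is stably trivial. So $s^*q=0$ and $s^*e$ is twice a generator of $H^d(S^d;\mathbb Z)\cong\mathbb Z$. By (\ref{A}), $s^*A$ is a generator, and so $s^*\widetilde a\ne0$.

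On the other hand, $s^*$ annihilates $\widetilde w_2=w_2(\eta)$ and $\widetilde w_3=w_3(\eta)$. Hence $\widetilde a\notin C_n$, and $\varphi(\widetilde a)$ is a nonzero element of degree $d$ in $\ker w_1$. By Proposition \ref{basis}, the only such element is $D$.
\end{proof}

\begin{proposition}\label{square}
We have $\widetilde a^2=\widetilde g_d\,\widetilde a$.
\end{proposition}
\begin{proof}
Put $c=\widetilde a^2+\widetilde g_d\,\widetilde a$. By Proposition \ref{generator} and Lemma \ref{polynomials}, $\pi^*\varphi(\widetilde a)=\pi^*D=\widetilde g_d$. So Lemma \ref{quadratic} gives $c\in C_n$.

Since $\eta$ has rank $3$ and $\eta\oplus\xi$ is trivial, in rational cohomology we have $p(\xi)=(1+p_1(\eta))^{-1}$, that is, $p_j(\xi)=(-p_1(\eta))^j$ for all $j$. Therefore $q^2=p_{d/2}(\xi)=e^2$ rationally, and
\[4A(A-e)=(e-q)(-e-q)=q^2-e^2\]
is a torsion class. Then $A^2(A-e)$ is a torsion element of $H^{3d}(M;\mathbb Z)\cong\mathbb Z$, so it is zero. Reducing modulo $2$ gives $c\,\widetilde a=0$. But $c\in C_n$, and $\{1,\widetilde a\}$ is a $C_n$-basis by Propositions \ref{basis} and \ref{generator}. Hence $c=0$.
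\end{proof}

By (\ref{Cn}) and Proposition \ref{square}, the assignments $w_i\mapsto\widetilde w_i$ and $a\mapsto\widetilde a$ define a morphism of graded algebras
\begin{equation}\label{presentation}
\frac{\mathbb Z_2[w_2,w_3,a]}{(g_{n-2},\,g_{n-1},\,g_n,\,a^2-g_da)}\longrightarrow H^*(\widetilde G_{n,3}).
\end{equation}
Its source is free over $C_n$ with basis $\{1,a\}$, and its target is free over $C_n$ with basis $\{1,\widetilde a\}$. So it is an isomorphism. Since $g_{n-2}=g_{d+1}=0$, this proves Theorem \ref{mainthm}(a).

\section{The cases $n=2^t-2$ and $n=2^t-3$}
\label{2t-2}

Let $n$ be $2^t-2$ or $2^t-3$. The inclusion $\mathbb R^n\subset\mathbb R^{2^t-1}$ induces a map of double covers that is compatible with the canonical bundles. Restriction along it therefore commutes with $\varphi$ and preserves the classes $w_i$ and $\widetilde w_i$. So the restriction of $\widetilde a$ to $\widetilde G_{n,3}$, which we again call $\widetilde a$, still satisfies $\varphi(\widetilde a)=D$ and $\widetilde a^2=\widetilde g_d\,\widetilde a$. By Proposition \ref{basis}, $\{1,\widetilde a\}$ is a $C_n$-basis of $H^*(\widetilde G_{n,3})$, and (\ref{presentation}) is an isomorphism for these $n$ as well.

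As $g_{d+1}=0$, the ideal $(g_{n-2},g_{n-1},g_n)$ equals $(g_d,g_{d+2})$ for $n=2^t-2$, and $(g_{d-1},g_d)$ for $n=2^t-3$. Both ideals contain $g_d$, so the last relation in (\ref{presentation}) becomes $a^2=0$. This proves parts (b) and (c) of Theorem \ref{mainthm}.

\begin{remark}
The same method recovers the theorem of \cite{CP} for $n=2^t$. We have $\overline w_{d+4}=w_1\overline w_{d+3}+w_2\overline w_{d+2}+w_3\overline w_{d+1}$, so the ideal in (\ref{borel}) is $(w_1w_3D,\overline w_{d+2},\overline w_{d+3})$. The proof of Proposition \ref{basis}, with $w_3D$ in place of $D$, gives a $C_n$-basis $\{1,x\}$ with $|x|=d+3$ and $\varphi(x)=w_3D$. Now $\pi^*\varphi(x)=\widetilde w_3\widetilde g_d=\widetilde g_{d+3}=0$, so $x^2\in C_n$ by Lemma \ref{quadratic}. Finally, $x^2\cdot x=0$ because $\dim\widetilde G_{2^t,3}=3d+3$. Hence $x^2=0$ and $H^*(\widetilde G_{2^t,3})\cong C_{2^t}\otimes\Lambda(x)$.
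\end{remark}

\end{document}
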